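\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\run}{\mathrm{run}}

\begin{document}

\title[Tensor product inequalities below the Serre degree]{Tensor product inequalities for Kac-Moody algebras below the degree of the Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B67, 05E10}
\keywords{Kac-Moody algebra, Tensor product, Schur positivity, Partially commutative monoid}

\begin{abstract}
For an arbitrary symmetrizable Kac-Moody algebra, we prove that the multiplicity of $L(\nu)$ in $L(\lambda)\otimes L(\mu)$ increases along the Chari-Fourier-Sagaki order whenever the only Serre relations of degree at most $\lambda+\mu-\nu$ are commutation relations. This establishes the conjecture stated by Goertzen and Jeralds in that range, for all comparable pairs. For sums of distinct simple roots, we find a necessary and sufficient condition for the inequalities.
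\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\mathfrak{g}$ be the Kac-Moody algebra of a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. For a dominant integral weight $\lambda$, let $L(\lambda)$ be the simple module of highest weight $\lambda$, and let $c_{\lambda,\mu}^{\nu}$ be the multiplicity of $L(\nu)$ in $L(\lambda)\otimes L(\mu)$. For two pairs of dominant integral weights, we write $(\lambda,\mu)\preceq(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and
\begin{equation}\label{order}
\min(\lambda(h),\mu(h))\leqslant \min(\lambda'(h),\mu'(h))
\end{equation}
for any positive real coroot $h$.

In finite type $A$, Lam-Postnikov-Pylyavskyy conjectured that $(\lambda,\mu)\preceq(\lambda',\mu')$ implies
\begin{equation}\label{inequality}
c_{\lambda,\mu}^{\nu}\leqslant c_{\lambda',\mu'}^{\nu}
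\end{equation}
for any $\nu$, and they proved special cases in \cite{LPP}. In \cite{DP}, Dobrovolska-Pylyavskyy recorded the conjecture, and proved that the right hand side of \eqref{inequality} is non-zero whenever the left hand side is. In \cite{Speyer}, Speyer proved the conjecture. In \cite{CFS}, Chari-Fourier-Sagaki formulated it for all finite types, and proved it when $\lambda+\mu$ is a multiple of a minuscule weight. In \cite{BK}, Barth-Kus treated types $A_2$ and $C_2$ by means of fusion products.

In \cite[Conjecture 1.1]{GJ}, Goertzen-Jeralds stated the conjecture for all indecomposable symmetrizable Kac-Moody algebras. We refer to their introduction for its earlier appearance as a question. They proved the containment of supports for $\widehat{\mathfrak{sl}}_2$, and the containment of saturated supports for any $\mathfrak{g}$ when $\lambda'=\mu'$. These two results concern non-vanishing, and do not compare the multiplicities.

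We compare the multiplicities for every $\mathfrak{g}$ and every comparable pair, under a condition on $\lambda+\mu-\nu$. We say that $\beta=\sum_{i\in I}v_i\alpha_i$, where $v_i\in\mathbb{N}$, is \emph{below the Serre degree} if
\begin{equation}\label{below}
v_i\leqslant -a_{ij}\ \textrm{for any $i,j\in I$ such that $a_{ij}<0$ and $v_j>0$}.
\end{equation}
Any sum of distinct simple roots has this property. If all non-zero off-diagonal entries of the Cartan matrix are at most $-d$, then so does any $\beta$ whose coefficients are at most $d$.

\begin{theorem}\label{main}
Suppose that $(\lambda,\mu)\preceq(\lambda',\mu')$ and that $\lambda+\mu-\nu$ is below the Serre degree. Then $c_{\lambda,\mu}^{\nu}\leqslant c_{\lambda',\mu'}^{\nu}$.
\end{theorem}

The proof has four steps.\\
\textbf{Step 1}. We express $c_{\lambda,\mu}^{\nu}$ as the number of partially commutative words on the Dynkin diagram whose left ends are bounded by $\lambda$ and whose right ends are bounded by $\mu$, see Proposition \ref{count}.\\
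\textbf{Step 2}. We extract from \eqref{order} a condition on these bounds which makes sense for any graph, see Definition \ref{admissible} and Lemma \ref{order implies admissible}. Only finitely many real coroots are needed.\\
\textbf{Step 3}. We enlarge the graph, first by auxiliary vertices and then by copies of a vertex, see section \ref{enlarging}. After these enlargements, the number of words satisfies a deletion-contraction formula at the edge under consideration, see Lemma \ref{deletion}.\\
\textbf{Step 4}. We prove the inequality for all graphs with auxiliary vertices by induction, see Theorem \ref{comparison} and section \ref{proof of comparison}.

Theorem \ref{main} falls short of the full conjecture. It says nothing once a Serre relation with $a_{ij}<0$ has degree at most $\lambda+\mu-\nu$, and so it does not produce an embedding of modules. For sums of distinct simple roots, the same method determines exactly which pairs satisfy \eqref{inequality}, see Corollary \ref{squarefree}. This answers the analogues of \cite[Questions 3.1, 3.2]{GJ} in those degrees.

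We remark that for sums of distinct simple roots, the words in \textbf{Step 1} are acyclic orientations, and their number is the beta invariant of a graph by a theorem of Greene-Zaslavsky \cite{GZ}, see section \ref{example}. If moreover $\mu-\lambda$ is dominant, then \eqref{inequality} is essentially a statement about Kelmans' compression of graphs, whose effect on the Tutte polynomial was studied by Kahl \cite{Kahl}. The use of deletion and contraction comes from this subject. The additional work here deals with repeated letters, and with differences $\mu-\lambda$ having coordinates of both signs.

\section{Preliminaries}

We keep the notation of the introduction, with the convention $a_{ij}=\alpha_j(\alpha_i^\vee)$. For any weight $\lambda$, we set $\lambda_i=\lambda(\alpha_i^\vee)$. The weights $\lambda,\mu,\lambda',\mu'$ are always dominant integral, and we set $c_{\lambda,\mu}^{\nu}=0$ if $\nu$ is not dominant. The Dynkin diagram is regarded as the simple graph on $I$ in which $i$ and $j$ are adjacent if and only if $a_{ij}<0$. We write $\mathbb{N}=\{0,1,2,...\}$.

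\subsection{The algebra $U$ and the module $L(\lambda)$}

Let $\mathfrak{n}^-$ be the negative part of $\mathfrak{g}$ and $U$ be its enveloping algebra. We grade $U=\bigoplus_{\beta}U_\beta$ by giving the Chevalley generator $f_i$ the degree $\alpha_i$.

\begin{theorem}[{\cite[Theorem 9.11, Corollaries 10.4, 10.7]{Kac}}]\label{Kac}
{\rm{(a)}} The algebra $U$ is generated by $\{f_i\mid i\in I\}$ with the defining relations $(\mathrm{ad}\,f_i)^{1-a_{ij}}f_j=0$ for $i\not=j$.\\
{\rm{(b)}} As a $U$-module, $L(\lambda)$ is isomorphic to $U/\sum_{i\in I}Uf_i^{\lambda_i+1}$.\\
{\rm{(c)}} The module $L(\lambda)\otimes L(\mu)$ is a direct sum of modules $L(\nu)$ with $\nu$ dominant integral.
\end{theorem}

The following lemma is a form of the formula of Parthasarathy-Ranga Rao-Varadarajan \cite{PRV}.

\begin{lemma}\label{PRV}
For any $\beta\in\sum_{i\in I}\mathbb{N}\alpha_i$, the multiplicity $c_{\lambda,\mu}^{\lambda+\mu-\beta}$ is the dimension of the degree $\beta$ component of
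$$U/\Big(\sum_{i\in I}f_i^{\lambda_i+1}U+\sum_{i\in I}Uf_i^{\mu_i+1}\Big).$$
\end{lemma}
\begin{proof}
Let $M=L(\lambda)\otimes L(\mu)$. By Theorem \ref{Kac}(c), $c_{\lambda,\mu}^{\nu}$ is the dimension of the $\nu$-weight space of $M/\mathfrak{n}^-M$. We make $L(\lambda)$ a right $U$-module by the antipode. Then it is isomorphic to $U/\sum_if_i^{\lambda_i+1}U$ by Theorem \ref{Kac}(b), and $M/\mathfrak{n}^-M=L(\lambda)\otimes_UL(\mu)$. The statement follows by applying Theorem \ref{Kac}(b) to $L(\mu)$.
\end{proof}

\subsection{Weighted graphs and traces}

A \emph{weighted graph} $G$ is a finite simple graph with the following data:\\
(a) a positive integer $v_i$, called the weight, for each vertex $i$;\\
(b) a partition of the vertices into \emph{ordinary} and \emph{auxiliary} vertices;\\
(c) a positive integer $m_i$ for each auxiliary vertex $i$.\\
Whenever a construction produces a vertex of weight $0$, this vertex is deleted.

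A \emph{word} of $G$ is a sequence of vertices in which each $i$ occurs exactly $v_i$ times. Two words are equivalent if one is obtained from the other by repeatedly swapping two consecutive letters which are not adjacent in $G$. An equivalence class is called a \emph{trace}. Thus the traces are elements of the partially commutative monoid of Cartier-Foata \cite{CF}. We need the following standard criterion.

\begin{lemma}\label{projection}
Two words of $G$ are equivalent if and only if, for any edge $\{i,j\}$, they have the same subword on the letters $i,j$.
\end{lemma}
\begin{proof}
A swap does not change these subwords. Conversely, suppose that $w,w'$ have the same subwords, and let $i$ be the first letter of $w$. No neighbor of $i$ precedes the first $i$ in $w'$, so this letter can be moved to the front of $w'$. We delete it from both words and use induction on the length.
\end{proof}

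Let $w$ be a word and $i$ be a vertex. Suppose that the neighbors of $i$ occur $p$ times in total. These occurrences cut $w$ into $p+1$ intervals, some of which may be empty. We define
$$\run_i(w)=(n_0,...,n_p),\quad \ve_i(w)=n_0,\quad \ve_i^*(w)=n_p,$$
where $n_k$ is the number of letters $i$ in the $k$-th interval. A swap does not change $\run_i(w)$, so it is defined for traces. A trace contains a word beginning with $i^n$ if and only if $\ve_i\geqslant n$, and it contains a word ending with $i^n$ if and only if $\ve_i^*\geqslant n$.

\section{Combinatorial construction of the multiplicities}

\subsection{Traces with bounded ends}

\begin{definition}
Let $G$ be a weighted graph, and $l,r$ be functions from its ordinary vertices to $\mathbb{N}\cup\{\infty\}$. We define $H(G;l,r)$ to be the number of traces $w$ such that\\
{\rm{(a)}} $\ve_i(w)\leqslant l_i$ and $\ve_i^*(w)\leqslant r_i$ for any ordinary vertex $i$;\\
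{\rm{(b)}} all entries of $\run_i(w)$ are at most $m_i$ for any auxiliary vertex $i$.
\end{definition}

Note that the condition at a vertex $i$ is not affected by inserting zeros between the entries of $\run_i(w)$.

For $\beta=\sum_iv_i\alpha_i$, let $G_\beta$ be the subgraph of the Dynkin diagram induced on $\{i\mid v_i>0\}$, with the weights $v_i$ and with all vertices ordinary.

\begin{proposition}\label{count}
If $\beta$ is below the Serre degree, then $c_{\lambda,\mu}^{\lambda+\mu-\beta}=H(G_\beta;(\lambda_i),(\mu_i))$.
\end{proposition}
\begin{proof}
For $a_{ij}<0$, the Serre relation has degree $(1-a_{ij})\alpha_i+\alpha_j$. By \eqref{below}, this degree is not coefficientwise at most $\beta$. Hence only the relations $f_if_j=f_jf_i$ for $a_{ij}=0$ contribute in degree $\beta$, and the traces of $G_\beta$ form a basis of $U_\beta$. The subspace $f_i^{\lambda_i+1}U\cap U_\beta$ is spanned by the traces with $\ve_i>\lambda_i$, and $Uf_i^{\mu_i+1}\cap U_\beta$ is spanned by the traces with $\ve_i^*>\mu_i$. The statement follows from Lemma \ref{PRV}.
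\end{proof}

\subsection{Admissible quadruples}

Let $(l,r;l',r')$ be a quadruple of functions from the ordinary vertices of $G$ to $\mathbb{N}\cup\{\infty\}$. We define two sets of ordinary vertices
$$R=\{i\mid r'_i\leqslant l_i,\ r'_i<\infty\},\qquad L=\{i\mid l'_i\leqslant r_i,\ l'_i<\infty\},$$
and regard them as induced subgraphs of $G$. A vertex $i$ is \emph{right critical} if $i\in R$ and $r'_i<r_i$. It is \emph{left critical} if $i\in L$ and $l'_i<l_i$. Let $C_R$ be the union of the connected components of $R$ containing a right critical vertex, and $C_L$ be the union of the connected components of $L$ containing a left critical vertex.

\begin{definition}\label{admissible}
The quadruple $(l,r;l',r')$ is admissible if\\
{\rm{(A1)}} for any ordinary vertex $i$, either $l_i+r_i=l'_i+r'_i<\infty$, or one of $l'_i,r'_i$ is $\infty$;\\
{\rm{(A2)}} $r'_i=l_i$ for any $i\in C_R$;\\
{\rm{(A3)}} $l'_i=r_i$ for any $i\in C_L$.
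\end{definition}

Admissibility is preserved by deleting vertices or edges. It is also preserved by the \emph{reflection} $(l,r;l',r')\mapsto(r,l;r',l')$, and we have $H(G;l,r)=H(G;r,l)$ by reversing words. Any admissible quadruple satisfies
\begin{equation}\label{min}
\min(l_i,r_i)\leqslant\min(l'_i,r'_i)\ \textrm{for any ordinary vertex $i$}.
\end{equation}
Indeed, if $r'_i<\min(l_i,r_i)$, then $i$ is right critical and violates (A2). The case of $l'_i$ follows by reflection.

\begin{theorem}\label{comparison}
For any weighted graph $G$ and any admissible quadruple, we have
$$H(G;l,r)\leqslant H(G;l',r').$$
\end{theorem}
\begin{proof}
See section \ref{proof of comparison}.
\end{proof}

Suppose that $\lambda+\mu=\lambda'+\mu'$ and $\beta=\sum_iv_i\alpha_i$ is below the Serre degree. We define a quadruple on $G_\beta$ by
\begin{equation}\label{quadruple}
l_i=\lambda_i,\quad r_i=\mu_i,\quad
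l'_i=\begin{cases}\lambda'_i&\textrm{if }\lambda'_i<v_i,\\ \infty&\textrm{otherwise},\end{cases}\quad
r'_i=\begin{cases}\mu'_i&\textrm{if }\mu'_i<v_i,\\ \infty&\textrm{otherwise}.\end{cases}
\end{equation}
It satisfies (A1). Since $\ve_i$ and $\ve_i^*$ never exceed $v_i$, Proposition \ref{count} gives
\begin{equation}\label{two counts}
c_{\lambda,\mu}^{\lambda+\mu-\beta}=H(G_\beta;l,r),\qquad c_{\lambda',\mu'}^{\lambda+\mu-\beta}=H(G_\beta;l',r').
\end{equation}

Let $j_0,...,j_n$, where $n\geqslant0$, be an induced path in the Dynkin diagram. We define its \emph{path coroot} to be $s_{j_n}\cdots s_{j_1}(\alpha_{j_0}^\vee)$. Since the path is induced, we have
\begin{equation}\label{path coroot}
s_{j_n}\cdots s_{j_1}(\alpha_{j_0}^\vee)=\sum_{k=0}^nt_k\alpha_{j_k}^\vee,\quad\textrm{where}\ t_0=1,\ t_{k+1}=-a_{j_kj_{k+1}}t_k.
\end{equation}
In particular, it is a positive real coroot.

\begin{lemma}\label{order implies admissible}
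If \eqref{order} holds for all path coroots, then the quadruple \eqref{quadruple} is admissible.
\end{lemma}
\begin{proof}
By reflection, it suffices to prove (A2). Suppose that it fails. Then some component of $R$ contains both a vertex with $r'_i<l_i$ and a right critical vertex. A shortest path between them in this component is an induced path $j_0,...,j_n$ such that
$$\mu'_{j_0}<\lambda_{j_0},\qquad \mu'_{j_n}<\mu_{j_n},\qquad \mu'_{j_k}\leqslant\min(\lambda_{j_k},v_{j_k}-1)\ \textrm{for any $k$}.$$
Let $h$ be its path coroot. It is clear that $\mu'(h)<\lambda(h)$. By \eqref{below} and \eqref{path coroot}, we have $t_{k+1}\geqslant v_{j_k}t_k$ for $k<n$, and so
$$\mu(h)-\mu'(h)\geqslant t_n-\sum_{k=0}^{n-1}(v_{j_k}-1)t_k\geqslant t_n-\sum_{k=0}^{n-1}(t_{k+1}-t_k)=1.$$
Hence $\mu'(h)<\min(\lambda(h),\mu(h))$, which contradicts \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm{\ref{main}}}]
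It follows from \eqref{two counts}, Lemma \ref{order implies admissible} and Theorem \ref{comparison}.
\end{proof}

The proof uses \eqref{order} only for the path coroots. For sums of distinct simple roots, the hypothesis can be weakened until it becomes necessary. We say that $\lambda$ \emph{meets} a subset $J\subset I$ if $\lambda_j>0$ for some $j\in J$.

\begin{corollary}\label{squarefree}
Suppose that $\lambda+\mu=\lambda'+\mu'$, and let $\nu$ run over the weights such that $\lambda+\mu-\nu$ is a sum of distinct simple roots. The following conditions are equivalent:\\
{\rm{(a)}} $c_{\lambda,\mu}^{\nu}\leqslant c_{\lambda',\mu'}^{\nu}$ for any such $\nu$;\\
{\rm{(b)}} $c_{\lambda,\mu}^{\nu}\not=0$ implies $c_{\lambda',\mu'}^{\nu}\not=0$ for any such $\nu$;\\
{\rm{(c)}} any connected subset of the Dynkin diagram met by both $\lambda$ and $\mu$ is met by both $\lambda'$ and $\mu'$.
\end{corollary}
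\begin{proof}
It is clear that (a) implies (b).

Assume (b), and let $J$ be a connected subset met by $\lambda$ and $\mu$. We choose a path $j_0,...,j_n$ of distinct vertices in $J$ with $\lambda_{j_0}>0$ and $\mu_{j_n}>0$, and set $\beta=\sum_k\alpha_{j_k}$. The trace of the word $j_0\cdots j_n$ is counted by $H(G_\beta;(\lambda_i),(\mu_i))$. By (b) and Proposition \ref{count}, some trace is counted by $H(G_\beta;(\lambda'_i),(\mu'_i))$. If a word of this trace begins with $i$ and ends with $j$, then $\lambda'_i>0$ and $\mu'_j>0$. This proves (c).

Assume (c), and consider the quadruple \eqref{quadruple}. Since all weights of $G_\beta$ are $1$, the set $R$ consists of its vertices with $\mu'_i=0$. A component of $C_R$ is met by $\mu$ but not by $\mu'$, so it is not met by $\lambda$. This is (A2), and (A3) follows by reflection. Hence (a) follows from \eqref{two counts} and Theorem \ref{comparison}.
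\end{proof}

\subsection{Examples}\label{example}

Let $I=\{1,2\}$ with $a_{12},a_{21}\leqslant-2$, and let $\omega_1,\omega_2$ be fundamental weights. We have $(2\omega_1,2\omega_2)\preceq(\omega_1+\omega_2,\omega_1+\omega_2)$, and $\beta=2\alpha_1+2\alpha_2$ is below the Serre degree. The words counted for the first pair are $1122,1212$, and those counted for the second pair are $1212,1221,2112,2121$. Hence the two multiplicities are $2$ and $4$. Note that the first set of words is not contained in the second one.

Now let $\beta$ be a non-zero sum of distinct simple roots of any $\mathfrak{g}$. By Lemma \ref{projection}, the traces of $G_\beta$ are its acyclic orientations. We add two adjacent vertices $s,t$ to $G_\beta$, join $s$ to each $i$ with $\lambda_i>0$, and join $t$ to each $i$ with $\mu_i>0$. By Proposition \ref{count}, $c_{\lambda,\mu}^{\lambda+\mu-\beta}$ is the number of acyclic orientations of the new graph whose only source is $s$ and whose only sink is $t$. By \cite{GZ}, this number is the beta invariant of the new graph when it is connected. We will not use this fact.

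\section{Operations on weighted graphs}

In this section, we fix a weighted graph $G$ and bounds $l,r$.

\subsection{Removing letters from the ends}

Let $i$ be an ordinary vertex with at least one neighbor. For $0\leqslant n\leqslant v_i$, let $G^n$ be obtained from $G$ by replacing $v_i$ by $v_i-n$. For $a\in\mathbb{N}$, we define the function $l^a$ by
$$l^a_j=\begin{cases}0&\textrm{if $j=i$},\\ \infty&\textrm{if $a>0$ and $j$ is adjacent to $i$},\\ l_j&\textrm{otherwise},\end{cases}$$
and we define $r^a$ in the same way.

\begin{lemma}\label{ends}
We have
$$H(G;l,r)=\sum H(G^{a+b};l^a,r^b),$$
where the sum is taken over $a,b\in\mathbb{N}$ such that $a\leqslant l_i$, $b\leqslant r_i$ and $a+b\leqslant v_i$.
\end{lemma}
\begin{proof}
Since $i$ has a neighbor, the first and the last intervals defining $\run_i$ are different. Hence any trace of $G$ with $(\ve_i,\ve_i^*)=(a,b)$ has the form $i^awi^b$, where $w$ is a trace of $G^{a+b}$ with $\ve_i(w)=\ve_i^*(w)=0$. This last condition is empty if $a+b=v_i$. By Lemma \ref{projection}, the trace $w$ is unique. Conversely, any such $w$ gives a trace $i^awi^b$ with $(\ve_i,\ve_i^*)=(a,b)$.

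Let $j\not=i$. If $j$ is not adjacent to $i$, then $\run_j(i^awi^b)=\run_j(w)$. Otherwise, $\run_j(i^awi^b)$ is obtained from $\run_j(w)$ by adding $a$ zeros at the beginning and $b$ zeros at the end. The statement follows.
\end{proof}

\begin{lemma}\label{strict}
Suppose that $(l',r')$ differs from $(l,r)$ only at $i$, and that
$$l_i+r_i\leqslant l'_i+r'_i,\qquad \min(l_i,r_i)<\min(l'_i,r'_i).$$
Then $H(G;l,r)\leqslant H(G;l',r')$.
\end{lemma}
\begin{proof}
We fix $n$ and a trace $w$ of $G^n$ with $\ve_i(w)=\ve_i^*(w)=0$, and consider the traces $i^awi^b$ with $a+b=n$. By the proof of Lemma \ref{ends}, the conditions at the vertices other than $i$ either fail for all $(a,b)$, or are equivalent to $a\geqslant e$ and $b\geqslant e^*$ for some $e,e^*\in\{0,1\}$. In the second case, the number of these traces counted by $H(G;l,r)$ is the number of integers $a$ with $\max(e,n-r_i)\leqslant a\leqslant\min(l_i,n-e^*)$, that is,
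\begin{equation}\label{interval}
\max\big(0,\ 1+\min(n-e-e^*,\ l_i+r_i-n,\ l_i-e,\ r_i-e^*)\big).
\end{equation}
Notice that
$$\min(l'_i-e,r'_i-e^*)\geqslant\min(l'_i,r'_i)-1\geqslant\min(l_i,r_i)\geqslant\min(l_i-e,r_i-e^*).$$
Hence \eqref{interval} does not decrease when $(l_i,r_i)$ is replaced by $(l'_i,r'_i)$. We conclude by summing over $n$ and $w$.
\end{proof}

\subsection{Enlarging the graph}\label{enlarging}

Let $i$ be an ordinary vertex and $m\geqslant1$ be an integer such that $l_i,r_i\in\{m,\infty\}$. For any integer $q$ with $0\leqslant q\leqslant v_i/(m+1)$, we define a weighted graph $G[q]$ as follows. We replace the weight of $i$ by $q$, and add an auxiliary vertex $\bar{\imath}$ of weight $v_i-q(m+1)$ with $m_{\bar{\imath}}=m$. The neighbors of $\bar{\imath}$ are the neighbors of $i$ in $G$. In particular, $\bar{\imath}$ is not adjacent to $i$. Let $\tilde{l},\tilde{r}$ be obtained from $l,r$ by replacing the finite values at $i$ by $0$.

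\begin{lemma}\label{split}
We have $H(G;l,r)=\sum_qH(G[q];\tilde{l},\tilde{r})$.
\end{lemma}
\begin{proof}
Let $T$ be the set of traces of all the graphs $G[q]$ such that the entries of $\run_{\bar{\imath}}$ are at most $m$. The substitution $i\mapsto i^{m+1}$, $\bar{\imath}\mapsto i$ defines a map $\phi$ from $T$ to the set of traces of $G$.

We construct its inverse. Let $w$ be a word of $G$ with $\run_i(w)=(n_0,...,n_p)$, and write $n_k=q_k(m+1)+d_k$ with $0\leqslant d_k\leqslant m$. For each $k$, we remove the letters $i$ from the $k$-th interval, and put $i^{q_k}\bar{\imath}^{d_k}$ at its beginning. The position inside the interval does not affect the resulting trace, since all other letters of the interval commute with $i$ and $\bar{\imath}$. If two consecutive letters of $w$ are both neighbors of $i$, then nothing is put between them. It follows that equivalent words give equivalent words, and the resulting map is inverse to $\phi$.

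Under this bijection, we have $n_0\leqslant m$ if and only if $q_0=0$, and $n_p\leqslant m$ if and only if $q_p=0$. For any vertex $j\not=i$ of $G$, the substitution only inserts zeros between the entries of $\run_j$. Hence the conditions on the two sides correspond to each other.
\end{proof}

Now let $i$ be an ordinary vertex such that $l_i,r_i\in\{0,\infty\}$. Let $\hat{G}$ be obtained from $G$ by replacing $i$ by $v_i$ ordinary vertices of weight $1$, called the \emph{copies} of $i$. They are adjacent to each other and to all neighbors of $i$. Each copy receives the bounds $l_i,r_i$, and we denote the new bounds by $\hat{l},\hat{r}$.

\begin{lemma}\label{copies}
We have $H(\hat{G};\hat{l},\hat{r})=v_i!\,H(G;l,r)$.
\end{lemma}
\begin{proof}
Replacing each copy by $i$ maps the traces of $\hat{G}$ onto those of $G$. By Lemma \ref{projection}, the elements of a fiber correspond to the orders in which the copies can occur, so each fiber has $v_i!$ elements. This map preserves $\run_j$ for any other vertex $j$. Moreover, the image has $\ve_i>0$ if and only if some copy $i'$ has $\ve_{i'}>0$, and the same holds for $\ve^*$.
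\end{proof}

\subsection{Deletion and contraction}

Let $i,j$ be adjacent ordinary vertices of weight $1$ such that $l_i,r_i,l_j,r_j\in\{0,\infty\}$. Let $G\setminus ij$ be obtained by deleting the edge $\{i,j\}$. Let $G/ij$ be obtained by replacing $i,j$ by one ordinary vertex $u$ of weight $1$, which is adjacent to all the remaining neighbors of $i$ or $j$. We set $l_u=\max(l_i,l_j)$ and $r_u=\max(r_i,r_j)$.

\begin{lemma}\label{deletion}
Suppose that any $k\in\{i,j\}$ with $l_k=r_k=0$ has a neighbor outside $\{i,j\}$. Then
$$H(G;l,r)=H(G\setminus ij;l,r)+H(G/ij;l,r).$$
\end{lemma}
\begin{proof}
Let $\tau$ be a trace of $G\setminus ij$. By Lemma \ref{projection}, it is a union of one or two traces of $G$, distinguished by the order of $i$ and $j$. They have the same $\run_k$ as $\tau$ for any $k\not=i,j$.\\
$\bullet$ Suppose that $\tau$ is one trace of $G$, and say that $i$ precedes $j$ in all its words. Then $\ve_j(\tau)=0$, since otherwise $j$ could be moved to the front. Similarly, $\ve_i^*(\tau)=0$. Hence $\ve_i,\ve_j,\ve_i^*,\ve_j^*$ have the same values for the two graphs, and $\tau$ contributes equally to $H(G;l,r)$ and $H(G\setminus ij;l,r)$.\\
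$\bullet$ Suppose that $\tau$ is a union of two traces of $G$. This happens if and only if $\tau$ contains a word in which $i,j$ are consecutive. The substitution $u\mapsto ij$ maps the traces of $G/ij$ onto the set of such $\tau$, and it is injective by Lemma \ref{projection}. Let $\sigma$ be the trace of $G/ij$ corresponding to $\tau$. For $k\not=i,j$, the substitution only inserts zeros between the entries of $\run_k$. So we may assume that the conditions at all these vertices hold, since otherwise all contributions are zero. We set
$$P=\{k\in\{i,j\}\mid\ve_k(\tau)>l_k\},\qquad P^*=\{k\in\{i,j\}\mid\ve_k^*(\tau)>r_k\}.$$
A vertex in $P\cap P^*$ would have both bounds zero and no neighbor in $G\setminus ij$, so $P\cap P^*=\varnothing$. The trace of $G$ in which $i$ precedes $j$ is counted if and only if $i\notin P$ and $j\notin P^*$. The other one is counted if and only if $j\notin P$ and $i\notin P^*$. The trace $\tau$ is counted if and only if $P=P^*=\varnothing$, and $\sigma$ is counted if and only if $|P|\leqslant1$ and $|P^*|\leqslant1$. Hence the contributions to the three terms of the formula are $(2,1,1)$ if $P=P^*=\varnothing$, are $(0,0,0)$ if one of $P,P^*$ has two elements, and are $(1,0,1)$ otherwise.
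\end{proof}

\section{Comparison of the numbers of traces}\label{proof of comparison}

This section contains the proof of Theorem \ref{comparison}. For a weighted graph $G$, we define
$$N(G)=\sum_iv_i,\qquad E(G)=\sum_i\binom{v_i}{2}+\sum_{\{i,j\}}v_iv_j,$$
where the sums are taken over the ordinary vertices and over the edges between ordinary vertices. Note that neither number changes when a vertex is replaced by its copies. For a quadruple on $G$, let $K$ be the number of vertices which are left or right critical.

We call a right critical vertex \emph{removable} if it belongs to $C_L$ or has no neighbor in $C_L$. Removable left critical vertices are defined by reflection.

\begin{lemma}\label{removable}
Let $(l,r;l',r')$ be admissible, and $i$ be a right critical vertex with at least one neighbor. Set $m=l_i=r'_i$.\\
{\rm{(a)}} If $i$ is removable, then the quadruple obtained by replacing all four values at $i$ by $m$ is admissible, and it has smaller $K$.\\
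{\rm{(b)}} For any $a\geqslant0$ and $b>0$ with $a+b\leqslant v_i$, the quadruple $(l^a,r^b;l'^{\,b},r'^{\,a})$ on $G^{a+b}$ is admissible.
\end{lemma}
\begin{proof}
It is clear that (A1) holds in both cases.

(a) Since $l'_i\geqslant m=l_i$ by \eqref{min}, the vertex $i$ is not left critical. After the replacement, it is critical on neither side, so $K$ decreases. The set $R$ and the functions $l,r'$ do not change, so $C_R$ can only shrink and (A2) holds. The set $L$ becomes $L\cup\{i\}$, and the left critical vertices do not change. Since $i$ is removable, $C_L$ does not change. The equality required by (A3) holds at $i$ after the replacement, so (A3) holds.

(b) If $i$ is not deleted, its new values are $(0,0;0,0)$. The new values at an ordinary neighbor $j$ of $i$ are $(\infty,\infty;\infty,\infty)$ if $a>0$, and are $(l_j,\infty;\infty,r'_j)$ if $a=0$. All other values do not change.

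The new set $R$ is contained in the old one. Any new right critical vertex is either an old one or a neighbor of $i$ in the old set $R$, so it belongs to the old set $C_R$. Hence the new set $C_R$ is contained in the old one. At each of its vertices, the two values compared in (A2) are either unchanged or both zero. This proves (A2).

No neighbor of $i$ belongs to the new set $L$, and $i$ is not left critical. Hence the new set $C_L$ is contained in the old one, and contains neither $i$ nor its neighbors. This proves (A3).
\end{proof}

\begin{lemma}\label{not removable}
Let $(l,r;l',r')$ be admissible. Suppose that there is a right critical vertex $i$, and that no left or right critical vertex is removable. Then, after increasing some values of $l$ and $r$, we obtain an admissible quadruple and a neighbor $j$ of $i$ with the following properties:\\
{\rm{(a)}} the values at $i$ are $(m,\infty;\infty,m)$ for some $m\in\mathbb{N}$;\\
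{\rm{(b)}} the values at $j$ are $(m',m';m',m')$ or $(\infty,m';m',\infty)$ for some $m'\in\mathbb{N}$.
\end{lemma}
\begin{proof}
Since $i$ is not removable, it has a neighbor $j\in C_L$ and $i\notin C_L$. Hence $i\notin L$. By (A2), we have $l_i=r'_i=m$ for some $m\in\mathbb{N}$. If $l'_i$ were finite, then (A1) would give $l'_i=r_i$ and so $i\in L$. Thus $l'_i=\infty$. Replacing $r_i$ by $\infty$ changes neither $R,L$ nor the critical vertices, and preserves admissibility. This gives (a).

By (A3), we have $l'_j=r_j=m'$ for some $m'\in\mathbb{N}$.\\
$\bullet$ If $r'_j$ is finite, then (A1) gives $l_j=r'_j$. Hence $j\in R$, and $j\in C_R$ since it is adjacent to $i$. A critical vertex in $C_R\cap C_L$ is removable, so $j$ is critical on neither side. This means that $r'_j\geqslant r_j$ and $l'_j\geqslant l_j$, and so the four values at $j$ are equal.\\
$\bullet$ If $r'_j=\infty$, we replace $l_j$ by $\infty$. This does not change $R$ or $L$. The vertex $j$ is now left critical, but it already belonged to $C_L$. Hence $C_R,C_L$ do not change and admissibility is preserved.
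\end{proof}

\begin{proof}[Proof of Theorem {\rm{\ref{comparison}}}]
We use induction on $(N(G),E(G),K)\in\mathbb{N}^3$ in the lexicographic order. If $N(G)=0$, the two sides are equal.

Suppose that an ordinary vertex $i$ has no neighbor. Then $\ve_i=\ve_i^*=v_i$ for all traces, and deleting the letters $i$ identifies the traces of $G$ with those of the graph without $i$. If $v_i>\min(l_i,r_i)$, then $H(G;l,r)=0$. Otherwise, by \eqref{min}, the conditions at $i$ are empty on both sides, and we apply the inductive hypothesis to the graph without $i$. From now on, we assume that every ordinary vertex has a neighbor. There are three cases.

\smallskip
\noindent\textbf{Case 1}. There is no critical vertex. Let $i$ be an ordinary vertex with $r'_i<r_i$. Then $i\notin R$ and $r'_i$ is finite, so $r'_i>l_i$. By (A1), we have $l'_i>l_i$ and $l_i+r_i\leqslant l'_i+r'_i$. Hence the values at $i$ satisfy the inequalities in Lemma \ref{strict}. By reflection, the same is true if $l'_i<l_i$. At any other ordinary vertex, we have $l_i\leqslant l'_i$ and $r_i\leqslant r'_i$. We replace $(l_i,r_i)$ by $(l'_i,r'_i)$ at one vertex after another. By Lemma \ref{strict}, no step decreases $H$.

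\smallskip
\noindent\textbf{Case 2}. There is a removable critical vertex $i$. By reflection, we may suppose that it is right critical. By (A1) and (A2), we have
$$m=l_i=r'_i<r_i\leqslant l'_i.$$
Let $(\bar{l},\bar{r};\bar{l}',\bar{r}')$ be the quadruple in Lemma \ref{removable}(a). We apply Lemma \ref{ends} and separate the terms in which both exponents are at most $m$. This gives
\begin{align*}
H(G;l,r)&=H(G;\bar{l},\bar{r})+\sum H(G^{a+b};l^a,r^b),\\
H(G;l',r')&\geqslant H(G;\bar{l}',\bar{r}')+\sum H(G^{a+b};l'^{\,b},r'^{\,a}),
\end{align*}
where both sums are taken over $a,b\in\mathbb{N}$ such that $a\leqslant m<b\leqslant r_i$ and $a+b\leqslant v_i$. By Lemma \ref{removable}, the inductive hypothesis applies to the corresponding terms of the two lines: for the first terms $K$ is smaller, and for the other terms $N$ is smaller.

\smallskip
\noindent\textbf{Case 3}. There are critical vertices, but none of them is removable. By reflection, we may suppose that there is a right critical vertex $i$. Increasing $l,r$ does not decrease $H(G;l,r)$, so it suffices to treat the quadruple given by Lemma \ref{not removable}. This replacement may increase $K$, but below we only use the inductive hypothesis for smaller $(N,E)$.

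If $m>0$, we apply Lemma \ref{split} at $i$ to both sides. The same graphs $G[q]$ occur on both sides, and they have smaller $N$. Replacing the finite values at $i$ by $0$ changes neither $R,L$ nor the critical vertices, so the resulting quadruples are admissible. Hence the inductive hypothesis applies. If $m'>0$, the same argument works at $j$.

It remains to treat $m=m'=0$. We apply Lemma \ref{copies} at $i$ and at $j$. This multiplies both sides by the same positive integer, and preserves $N$ and $E$. It also preserves admissibility, since a copy belongs to $C_R$ or $C_L$ exactly when the original vertex does. Thus, after choosing one copy of each, we may suppose that $v_i=v_j=1$.

Suppose that the values at $j$ are $(0,0;0,0)$ and $i$ is its only neighbor. Then any trace has $\ve_j=1$ or $\ve_j^*=1$, so $H(G;l,r)=0$ and there is nothing to prove. Otherwise, Lemma \ref{deletion} applies to both $(l,r)$ and $(l',r')$. The quadruple on $G\setminus ij$ is admissible, and this graph has the same $N$ and smaller $E$. The graph $G/ij$ has smaller $N$, and we check that its quadruple is admissible.\\
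$\bullet$ If the values at $j$ are $(0,0;0,0)$, then those at $u$ are $(0,\infty;\infty,0)$. The vertices $i,j$ lie in the same component of $C_R$, so the new set $C_R$ is the image of the old one, and (A2) holds. Since $u\notin L$, the new set $L$ is an induced subgraph of the old one, and (A3) holds.\\
$\bullet$ If the values at $j$ are $(\infty,0;0,\infty)$, then all four values at $u$ are $\infty$. Hence $u$ belongs to neither $R$ nor $L$, and (A2), (A3) are inherited from the graph without $i,j$.\\
In both cases (A1) holds at $u$. By Lemma \ref{deletion} and the inductive hypothesis, we obtain
\begin{align*}
H(G;l,r)&=H(G\setminus ij;l,r)+H(G/ij;l,r)\\
&\leqslant H(G\setminus ij;l',r')+H(G/ij;l',r')=H(G;l',r').
\end{align*}
This completes the induction.
\end{proof}

\end{document}
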